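\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sn}{\mathfrak{S}}

\title{The top degree part of the even case of\\ Kontsevich's commutative graph cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kontsevich's commutative graph complex has an odd and an even version. The top degree cohomology of the even one is a space of trivalent graphs modulo the IHX relation. It appears in the cohomology of the moduli space of curves and in the homotopy groups of the diffeomorphism group of the $4$-disk, and its dimension has been computed only up to $12$ loops. We prove that, in all loop orders, it is generated from the tetrahedron by inserting one diagram of each loop order $3,7,11,\dots$ at most once. Hence its Poincar\'e series is bounded by $q^3\prod_{j\ge0}(1+q^{4j+3})$, and its growth is subexponential. The proof uses the representation theory of small symmetric groups and no computer calculation.
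\end{abstract}

\section{Introduction}

The commutative graph complex of Kontsevich \cite{Kon} comes in two versions, which differ in the way graphs are oriented. The odd one computes the stable homology of the symplectic derivation Lie algebra $\mathfrak c_g$. Harako \cite{Har} determined the second homology group of the positive part of $\mathfrak c_g$ by examining its irreducible components one at a time, and pointed out that the computation of the graph homology itself is still open. We study this problem for the even version $\mathsf{GC}_2$. Its cohomology contains the Grothendieck--Teichm\"uller Lie algebra \cite{Wil15} and is dual to the top weight cohomology of the moduli space of curves \cite{CGP}.

The top degree part of the $\ell$-loop cohomology,
\[
\A_\ell=H^{\ell-3}(\mathsf{GC}_2^{\ell\text{-loop}}),
\]
is the space of connected trivalent graphs with first Betti number $\ell$, oriented by an ordering of the edges, modulo the IHX relation. Watanabe \cite{Wat} proved that $\dim\A_\ell$ is a lower bound for the rank of $\pi_{\ell-1}B\mathrm{Diff}(D^4,\partial)$.

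Most of what is known about $\A_\ell$ comes from computer calculations, due to Bar-Natan and McKay \cite{BNM}, Brun and Willwacher \cite{BW}, and Willwacher \cite{Wil25}. For $\ell\le12$ the dimension is $1$ if $\ell=3,6,10$ and is $0$ otherwise, and for $\ell=13,14$ it is at most $1$. For general $\ell$, Willwacher \cite{Wil25} extended an argument of Kneissler \cite{Kne} to obtain a spanning set indexed by the symmetric group $\Sn_{\ell-1}$. The entire cohomology of $\mathsf{GC}_2$ grows superexponentially \cite{Bor}, although it is small in the computed range, so these data alone say little about large $\ell$.

Our main result is the following.

\begin{theorem}\label{main}
For every $\ell\ge3$, the dimension of $\A_\ell$ is at most the number of partitions of $\ell-3$ into distinct parts congruent to $3$ modulo $4$. That is,
\[
\sum_\ell(\dim\A_\ell)\,q^\ell\ \le\ q^3\prod_{j\ge0}(1+q^{4j+3})
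=q^3+q^6+q^{10}+q^{13}+q^{14}+q^{17}+q^{18}+2q^{21}+\cdots
\]
coefficientwise.
\end{theorem}

The bound is attained for $\ell\le12$, and it coincides with the computed bound for $\ell=13,14$. We prove no lower bound, and we do not claim that equality holds for all $\ell$.

The proof gives generators. The factor $q^3$ is the tetrahedron $K_4$. The factor $1+q^3$ comes from a diagram with three legs which can be inserted at a vertex, and each of the other factors comes from a diagram with four legs which can be inserted at an edge. Insertion at a vertex is due to Vogel \cite{Vog} in the odd case, and Theorem \ref{main} is an even counterpart of the conjecture that his algebra $\Lambda$ is generated by the elements $t,x_3,x_5,\dots$. Our main tool is a vanishing theorem for certain weight systems which we call sandwiches, after Kostrikin's elements $x$ of a Lie algebra with $(\mathrm{ad}\,x)^2=0$ \cite{Kos}.

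In Section \ref{sec:space}, we describe $\A_\ell$ by Jacobi diagrams and introduce operations on weight systems.

In Section \ref{sec:rep}, we find out how these operations change a Young diagram.

In Section \ref{sec:detect}, we prove the vanishing theorem.

In Section \ref{sec:proof}, we construct the generators and prove Theorem \ref{main}.

In Section \ref{sec:low}, we give some corollaries.

All vector spaces are over $\Q$.

\section{The space $\A_\ell$}\label{sec:space}

A \emph{Jacobi diagram} is a finite graph with univalent vertices, called \emph{legs}, and trivalent vertices, simply called \emph{vertices}, with a cyclic order at each vertex. We always work modulo the AS and IHX relations. We often use the \emph{invariance identity}, which follows from them: if a new edge is attached to each leg of a diagram in turn, then the sum of the results is zero.

For a connected trivalent graph $\Gamma$ with edge set $E$, a choice of cyclic orders up to an even number of reversals is the same as an orientation of $\Q^E\oplus H_1(\Gamma)$, compatibly with the IHX relation \cite[Section 2.3]{CV}. Therefore $\A_\ell$ is the space of connected Jacobi diagrams without legs \emph{together with an orientation of $H_1$}. Reversing this orientation changes the sign, and the homology groups of the three terms of an IHX relation are identified by collapsing the middle edge. A diagram with a double edge is zero, because exchanging the two edges reverses two cyclic orders and has determinant $-1$ on $H_1$. A diagram without legs which has a separating edge is zero by the invariance identity. In particular it does not matter whether self-loops are allowed. We have $\A_2=0$, and $\A_3$ is spanned by $K_4$.

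A \emph{cap} is a connected Jacobi diagram with labelled legs and an orientation of $H_1$. We allow a single edge with two legs. Let $W_\ell(n)$ be the dual of the space of caps with $n$ legs and first Betti number $\ell$, so that $W_\ell(0)=\A_\ell^*$ and $W_\ell(n)=0$ for $\ell<0$. Its elements are called \emph{weight systems}.

An \emph{operation} $O$ is a Jacobi diagram whose legs are divided into inputs and outputs, with an output in every component, together with an orientation of $H_1(O,\text{outputs})$. The dimension of this group is the \emph{rank} of $O$. We use the same word for linear combinations. Gluing the outputs to the legs of a cap $D$ gives a cap $O\cup D$, oriented by the exact sequence
\[
0\to H_1(D)\to H_1(O\cup D)\to H_1(O,\text{outputs})\to0 .
\]
Operations act on weight systems from the right by $(FO)(D)=F(O\cup D)$, and this lowers $\ell$ by the rank. Operations on disjoint sets of legs commute up to the Koszul sign of their ranks. Legs which are not mentioned are left unchanged, and $s_{ab}$ is the transposition of the legs $a$ and $b$.

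\begin{remark}[The sign rule]
An orientation of a connected operation amounts to an orientation of $H_1(O)$ and an ordering of the outputs. Thus a permutation of the outputs acts as it does on Jacobi diagrams, multiplied by its sign.
\end{remark}

To \emph{place} an input on an edge means to attach it to a new vertex on that edge. We use the following operations.
\begin{itemize}
\item $\beta_{ab}$ is a vertex with inputs $a,b$ and one output. Its rank is $0$.
\item $\delta_a$ is a vertex with input $a$ and two outputs, usually called $y,z$. Its rank is $1$.
\item $t_{ab}$ is an edge joining two outputs, on which the inputs $a$ and $b$ are placed. Each output takes the name of the nearer input, and the edge is directed from $a$ to $b$. Equivalently, $t_{ab}$ is a directed chord between two strands. Its rank is $1$.
\item $\Pi_{abc}$ is an edge joining two outputs, on which $a,b,c$ are placed in this order. Its rank is $1$.
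\end{itemize}

\begin{lemma}\label{relations}
\begin{itemize}
\item[(1)] $s_{ab}t_{ab}s_{ab}=t_{ba}=-t_{ab}$. The operation $\delta_a$ is symmetric in its outputs, and $\delta_a\beta_{yz}=0$.
\item[(2)] $(1-s_{ab})t_{ab}=\pm\beta_{ab}\delta$, \ $\delta_a\beta_{yb}=\pm t_{ab}$, \ and $t_{bc}\beta_{ab}=\pm\Pi_{abc}$.
\item[(3)] Let $F$ be a weight system, or a connected operation without inputs. Then
\begin{align}
\sum_{b\ne a}Ft_{ab}&=0\quad\text{for each leg }a,\label{cas}\\
\sum_aF\delta_a&=0,\label{inv}
\end{align}
where in \eqref{inv} the outputs of $\delta_a$ are called $a$ and $u$, for a fixed new name $u$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) follows from the sign rule and the vanishing of double edges. The first formula of (2) is the IHX relation, and in each of the others the two sides are the same graph. For (3), apply the invariance identity to the cap on which $F$ is evaluated, or to $F$ itself if it is an operation. In \eqref{cas} we move the end $b$ of the chord, and the omitted term $b=a$ has a double edge.
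\end{proof}

We say that $F$ is \emph{abelian} if it is killed by all $\beta_{ab}$. In this case $Ft_{ab}$ depends only on the part of $F$ which is symmetric in $a,b$, and it is antisymmetric in $a,b$. A leg $c$ is \emph{isolated} in $F$ if $F\beta_{cb}=Ft_{cb}=0$ for all $b\ne c$. We call $F$ a \emph{sandwich} if all its legs are isolated.

\begin{lemma}\label{basic}
Let $F\in W_\ell(n)$.
\begin{itemize}
\item[(1)] If $\ell\ge1$, $n\ge2$ and $F\ne0$, then $F\delta_a\ne0$ for every leg $a$.
\item[(2)] If $\ell=0$, $n\ge3$ and $F$ has an isolated leg, then $F=0$.
\item[(3)] If $\ell\ge1$, $n\ge3$ and $F$ is killed by all $t_{ab}$, then $F$ is a sandwich.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By the IHX relation we can shorten a path from $a$ to a cycle until $a$ is attached to a cycle. Such a cap has the form $\delta_a\cup D$.

(2) Regard the isolated leg $c$ as a letter and another leg as the root. Multilinear Lie monomials are spanned by left-normed ones starting with $c$, and these have the form $\beta_{cb}\cup D$.

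(3) We have $F\beta_{ab}\delta=0$ by Lemma \ref{relations}(2), and (1) applies.
\end{proof}

\begin{remark}\label{vertex}
Let $F$ be abelian. Let $O$ be a vertex with three outputs, with $k$ inputs placed on its three edges. In $FO$ the order of the inputs on an edge does not matter, and the three possible positions $e_1,e_2,e_3$ of an input sum to zero. Hence $FO$ depends only on an element of $U^{\otimes k}$, where
\[
U=\langle e_1,e_2,e_3\rangle/(e_1+e_2+e_3).
\]
The AS relation cancels the sign rule, so permutations of the outputs act on $U^{\otimes k}$ in the natural way.

For example, $X_{ab}=\delta_at_{yb}$ is a vertex with $a$ and $b$ placed on two different edges. Its rank is $2$. On a sandwich $F$ it acts through $U^{\otimes2}/\langle e_i\otimes e_i\rangle=\wedge^2U$. Thus $FX_{ab}$ depends only on the part of $F$ which is antisymmetric in $a,b$, and it is antisymmetric in the three outputs.
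\end{remark}

\section{Representation theory of $\Sn_n$}\label{sec:rep}

We write $V_\lambda$, or simply $\lambda$, for the irreducible $\Sn_n$-module of a Young diagram $\lambda$. A vector has \emph{type} $\lambda$ if it lies in the corresponding isotypical component. We refer to \cite{JK} for Pieri's rule and Young's orthogonal form.

Let $\lambda$ and $\lambda'$ have $m+p$ and $m+q$ boxes, where $p,q\ge1$. Let $T\colon V_\lambda\to V_{\lambda'}$ be an $\Sn_m$-equivariant map. Assume that $T$ is symmetric or antisymmetric in the last $p$ letters of the source, and also symmetric or antisymmetric in the last $q$ letters of the target. Write $T=\sum_\mu T_\mu$ according to the $\Sn_m$-types. By Pieri's rule, $T_\mu$ can be nonzero only if each of $\lambda/\mu$ and $\lambda'/\mu$ is a horizontal strip in the symmetric case and a vertical strip in the antisymmetric case.

\begin{lemma}\label{select}
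Assume that $\sum_{j=1}^{m+1}s_{j,m+1}\,T\,s_{j,m+1}=0$, where $s_{m+1,m+1}=1$. Let $\nu$ be a Young diagram with $m+1$ boxes contained in both $\lambda$ and $\lambda'$. Then the number of $\mu\subset\nu$ with $T_\mu\ne0$ is not equal to $1$.
\end{lemma}
\begin{proof}
Extend scalars to $\mathbb R$ and use Young's orthogonal form. With respect to $V_\lambda=\bigoplus V_\mu\otimes V_{\lambda/\mu}$ we have $T_\mu=c_\mu\,\mathrm{id}\otimes\langle u_\mu,\cdot\rangle u'_\mu$, where $u_\mu\in V_{\lambda/\mu}$ and $u'_\mu\in V_{\lambda'/\mu}$ span the lines of symmetric or antisymmetric vectors. If two standard tableaux differ by an adjacent transposition, then their coefficients in such a vector are nonzero multiples of each other. Hence all coefficients of $u_\mu$ and $u'_\mu$ are nonzero.

Standard tableaux of shapes $\lambda/\nu$ and $\lambda'/\nu$ define an $\Sn_{m+1}$-equivariant inclusion $V_\nu\to V_\lambda$ and projection $V_{\lambda'}\to V_\nu$. Compose the assumed identity with these maps and take the trace. We obtain
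\[
(m+1)\sum_{\mu\subset\nu}c_\mu x_\mu x'_\mu\dim V_\mu=0,
\]
where $x_\mu$ and $x'_\mu$ are coefficients of $u_\mu$ and $u'_\mu$.
\end{proof}

By \eqref{cas} and \eqref{inv}, the lemma applies to $t$ and $\delta$, followed by any equivariant projection to $V_{\lambda'}$. If only one $\mu$ is possible, it says that the added strip $\lambda'/\mu$ is disjoint from the removed strip $\lambda/\mu$. On abelian vectors, $t$ removes a horizontal strip of two boxes and adds a vertical one. This gives the following.

\begin{corollary}\label{table}
If $F$ is abelian of type $\lambda$, then the components of $Ft_{ab}$ are restricted as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$\lambda$ & $[5]$ & $[222]$ & $[33]$ & $[2111]$ & $[21111]$ & $[2211]$\\ \hline
$\mu$ & $[3]$ & $[22]$ & $[31]$ & $[111]$ & $[1111]$ & $[211]$\\
$Ft_{ab}$ & $[311]$ & $[33]$ & $[411]+[3111]$ & $0$ & $0$ & $0$
\end{tabular}
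\end{center}
\end{corollary}

Let $\T_n$ be the space of trees with $n$ outputs and no inputs. It has dimension $(n-2)!$, and $\T_4\cong[22]$. For a module $M\cong[22]$ on four legs, the $\Sn_5$-module generated by $M\delta$ is a quotient of
\begin{equation}\label{induced}
\mathrm{Ind}_{\Sn_3\times\Sn_2}^{\Sn_5}([21]\otimes[2])=[41]+[32]+[311]+[221].
\end{equation}
The summands have dimensions $4,5,6,5$. Hence $\T_5\cong[311]$.

\section{Detecting nonzero weight systems}\label{sec:detect}

In this section we show that a nonzero weight system can usually be detected by some $t_{ab}$.

\begin{lemma}\label{tripod}
Let $c$ be isolated in $F$, and let $O$ be a combination of trees with inputs $c,p,q$ and $r\ge1$ outputs.
\begin{itemize}
\item[(1)] If $r\le3$, then $FO=0$. In particular $c$ is isolated in $Ft_{pq}$ and in $F\beta_{pq}$.
\item[(2)] If $r=4$ and $O$ is symmetric in $p,q$, then the antisymmetrization of $FO$ over the four outputs is zero.
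\end{itemize}
\end{lemma}
\begin{proof}
Take $c$ as the root. Then $O$ is a multilinear Lie polynomial in $p$, $q$ and the outputs $y_1,\dots,y_r$. By the Jacobi identity it is a combination of terms $[u(p),v(q)]$, where $u,v$ are words in the $\mathrm{ad}\,y_i$ of total length $r$. If one of the words has length at most $1$, then the tree begins with one of $\beta_{cp},\beta_{cq},t_{cp},t_{cq}$, and so it kills $F$. This proves (1).

In (2), only the terms with two words of length $2$ remain. By the sign rule, antisymmetrizing over the outputs amounts to putting $y_1=\dots=y_4=y$. The result is a multiple of $[(\mathrm{ad}\,y)^2p,(\mathrm{ad}\,y)^2q]$, which disappears when we symmetrize in $p,q$.
\end{proof}

\begin{lemma}\label{last}
Let $c$ be isolated in a weight system $F$ with $n$ legs, and let $p,q\ne c$. Assume that $F'=Ft_{pq}$ is a sandwich which is antisymmetric in all legs.
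\begin{itemize}
\item[(1)] If $n\ge6$, then $F'X_{ab}=0$ for all $a,b$.
\item[(2)] If $n=5$, then $F'X_{ab}$ is fixed by a product of three transpositions exchanging the outputs of $X_{ab}$ with the other three legs.
\end{itemize}
\end{lemma}
\begin{proof}
By antisymmetry it is enough to consider $K=F'X_{pc}$. We have $F'=-F's_{pq}=Fs_{pq}t_{pq}$, so that $K=FO$ with $O=\frac12(1+s_{pq})t_{pq}X_{pc}$. By Lemma \ref{tripod}(2), the antisymmetrization of $K$ over $q$ and the three outputs of $X_{pc}$ is zero.

For a set $I$ of three of the $n+1$ legs of $K$, put $K_I=\mathrm{sgn}(\sigma)K\sigma$, where $\sigma$ moves the outputs of $X_{pc}$ to $I$. This does not depend on $\sigma$, and we have shown that $\sum_{I\subset J}K_I=0$ for every set $J$ of four legs. If $n+1\ge7$, these equations have only the zero solution, because the inclusion matrix of $3$-subsets and $4$-subsets has full rank \cite{Got}. If $n+1=6$, their scalar solutions form the Specht module $[33]$, spanned by the coefficient vectors of $(x_1-x_2)(x_3-x_4)(x_5-x_6)$ and its permutations. Hence replacing $I$ by its complement changes the sign of $K_I$. A product of three transpositions is odd, so (2) follows.
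\end{proof}

\begin{theorem}\label{sandwich}
\begin{itemize}
\item[(1)] A nonzero sandwich $F$ with at least $5$ legs is antisymmetric in all legs, and $FX_{ab}\ne0$ for all $a\ne b$.
\item[(2)] A weight system with at least $6$ legs which has an isolated leg is antisymmetric in all legs.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Call a nonzero sandwich $F$ with at least $5$ legs \emph{bad} if $FX_{ac}=0$ for some $a\ne c$. If a sandwich $F$ with at least $5$ legs is not antisymmetric, then some $F(1+s_{ac})$ is bad by Remark \ref{vertex}. So it is enough to show that there are no bad sandwiches.

Take a bad $F\in W_\ell(n)$ with $\ell$ minimal among all $n\ge5$. By Lemma \ref{basic}, $\ell\ge1$ and $F\delta_a\ne0$. The leg $c$ is isolated in $F\delta_a$, because $F\delta_a\beta_{yc}=\pm Ft_{ac}=0$ and $F\delta_at_{yc}=FX_{ac}=0$. Let $\omega$ be a longest word in the operations $t$ such that $F'=F\delta_a\omega\ne0$. It exists because each letter lowers $\ell$. By Lemma \ref{tripod}(1), $c$ stays isolated at every step, and no letter involves $c$. By Lemma \ref{basic}(2) and (3), $F'$ is a sandwich. It has at least $6$ legs and fewer loops than $F$, so it is antisymmetric and not bad. The word $\omega$ is not empty, since $F\delta_a$ is symmetric in two legs. Now Lemma \ref{last}(1), applied to the last letter of $\omega$, shows that $F'$ is bad. This is a contradiction.

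(2) Let $F\ne0$ have an isolated leg, and take a longest word $\omega$ with $F\omega\ne0$. As above, $F\omega$ is a sandwich. By (1) and Lemma \ref{last}(1), $\omega$ is empty.
\end{proof}

\begin{corollary}\label{dead}
\begin{itemize}
\item[(1)] A sandwich with $4$ legs which is symmetric in three of them is zero.
\item[(2)] An abelian weight system of type $[2111]$, $[21111]$ or $[2211]$ is zero.
\end{itemize}
\end{corollary}
\begin{proof}
(1) If a sandwich $F\ne0$ is symmetric in $a,c,c'$, then $c$ and $c'$ are isolated in $F\delta_a$. A longest word as above produces a nonzero sandwich with $5$ legs which is symmetric in $c,c'$. This is impossible.

(2) By Corollary \ref{table}, such a weight system is a sandwich.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix a nonzero $F\in\A_\ell^*$ with $\ell\ge4$. We apply operations to $F$ and use Theorem \ref{sandwich} to see that the result stays nonzero. This shows that $F$ is nonzero on a graph containing one of a fixed list of diagrams. There are two cases:
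\begin{itemize}
\item[(I)] $F$ is nonzero on some graph with a triangle,
\item[(II)] $F$ vanishes on all graphs with a triangle.
\end{itemize}
After treating them, we show that the diagrams in the list can be moved freely in a graph. Since their loop orders are odd, none of them is needed twice.

\subsection{The case (I)}

Let $d$ be a triangle with an output at each corner. A reflection reverses three cyclic orders and the orientation of the cycle, so $d$ is antisymmetric by the sign rule.

A \emph{diamond} consists of two triangles with a common edge, with legs at the two other corners. The reflection exchanging the legs reverses four cyclic orders and has determinant $-1$ on $H_1$. So, in Lie algebra notation, the diamond is an antisymmetric invariant form $\kappa$. The expression $f(a,b,c)=\kappa([a,b],c)=\kappa(a,[b,c])$ satisfies $f(a,b,c)=-f(b,c,a)$, hence $f=0$. In other words,
\begin{equation}\label{diamond}
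\text{a diagram in which a leg of a diamond ends at a further vertex is zero.}
\end{equation}

\begin{lemma}\label{step}
Let $\Phi$ be a sandwich with legs $a,u,v$, and possibly a fourth leg $c$. Assume that it is antisymmetric in $u,v$, and symmetric in $a,c$ if $c$ is present. Put $K=\Phi X_{au}$, where the outputs of $X_{au}$ are $y,z,u$, and put $L=K\beta_{yz}$, where the output of $\beta_{yz}$ is $y$.
\begin{itemize}
\item[(1)] $\Phi\delta_at_{yz}=Ks_{uv}-K$, and $c$ is isolated in $\Phi\delta_a$, $K$ and $L$.
\item[(2)] $L$ is symmetric in $y,u,v$.
\item[(3)] If $L=0$, then $K$ is a sandwich.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $\Phi X_{ac}=0$, the leg $c$ is isolated in $\Phi\delta_a$, and hence in $K$ and $L$. The formula is \eqref{cas} for $\Phi\delta_a$ at the leg $y$.

(2) The operation $\delta_at_{yz}\beta_{yz}$ is a diamond. So (1) and \eqref{diamond} give $Ls_{uv}=L$. By Remark \ref{vertex}, we may place $a$ and $u$ on the two edges joined by $\beta_{yz}$. Then $X_{au}\beta_{yz}$ becomes a square $O$ with inputs at two opposite corners and outputs at the other two. A half-turn and the sign rule give $s_{au}Os_{yu}=-O$. Since $\Phi s_{au}O=-\Phi O$, we get $Ls_{yu}=L$.

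(3) $K$ is antisymmetric in $y,z,u$, and $K\beta_{yv}=0$ by Lemma \ref{tripod}(1). So $K$ is abelian, and $Kt_{yz}=Kt_{yu}=0$. Now \eqref{cas} at $y$ gives $Kt_{yv}=0$.
\end{proof}

Let $\tau$ be the symmetrization of $dX_{au}\beta_{yz}$ over its three outputs. It is connected and its first Betti number is $3$.

\begin{proposition}\label{caseI}
In the case (I), $F\tau\ne0$.
\end{proposition}
\begin{proof}
If the complement of a triangle is disconnected, then the graph has a separating edge. Hence $G=Fd\in W_{\ell-3}(3)$ is nonzero. It is antisymmetric, and it is abelian by \eqref{diamond}. So it is a sandwich. Suppose $F\tau=0$. By Lemma \ref{step}, $GX_{au}\beta_{yz}=0$, and both $GX_{au}$ and $H=G\delta_at_{yz}$ are sandwiches.

We claim that $H=0$. The operation $d\delta_at_{yz}$ consists of two triangles joined by an edge. It is antisymmetric in the two outputs of each triangle, and it changes sign when the triangles are exchanged, since this transposes two cycles. Thus, if $H\ne0$, it generates a module $[211]$. Choose a nonzero $\Phi$ in this module which is symmetric in two legs $a,c$ and antisymmetric in the other two legs $u,v$. Define $K$ and $L$ from $\Phi$ as in Lemma \ref{step}.

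The vectors of $[211]$ which are antisymmetric in $a,u$ and in $v,c$ form a line, spanned by a relabelled copy $H'$ of $H$. We have $H'X_{au}\beta_{yz}=0$: up to sign and relabelling, it is obtained by applying $X\beta$ to the two legs of $G$ which are untouched in $H$. It follows that $L$ is symmetric in $v,c$. Therefore $L$ is symmetric in all four legs and has an isolated leg, and $L=0$ by Corollary \ref{dead}(1). Hence $K$ is a sandwich with five legs.

If $K=0$, then Lemma \ref{step}(1) shows that $\Phi\delta_a$ is a nonzero sandwich which is symmetric in $y,z$, against Theorem \ref{sandwich}. So $K$ is nonzero and antisymmetric, and $KX_{vc}\ne0$. In particular $K$ is a multiple of $H'X_{au}$. Since $X$ has even rank and $H'$ changes sign when its two pairs of legs are exchanged, $KX_{vc}$ changes sign when its two triples of legs are exchanged. This contradicts Lemma \ref{last}(2), applied to $K=(\Phi\delta_a)t_{yu}$. The claim is proved.

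By Lemma \ref{step}(1), $GX_{au}$ is now symmetric in $u,v$. It is also antisymmetric in $z,u$, so it is zero. Hence $G\delta_a$ is a sandwich. Its components are $[31]$ and $[211]$, and the second vanishes by Lemma \ref{select} with $\nu=[111]$. The first vanishes by Corollary \ref{dead}(1). This contradicts Lemma \ref{basic}(1).
\end{proof}

\subsection{The case (II)}

In this subsection all weight systems vanish on diagrams with a triangle. Exchanging two consecutive edges which leave a cycle changes a diagram by one with a shorter cycle. A reflection of a square reverses four cyclic orders and the orientation of the cycle. It follows that \emph{diagrams with a square are zero modulo triangles}, and that the order of the edges leaving a pentagon does not matter.

On an abelian $\Phi$, the operation $\Pi$ is symmetric in its inputs and in its outputs. Since $t_{ab}\beta_{ab}$ is a triangle, \eqref{cas} and Lemma \ref{relations}(2) give
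\begin{equation}\label{caspi}
\sum_{c\ne a,b}\Phi\,\Pi_{abc}=0,
\end{equation}
where the output next to the input $c$ is called $c$. So Lemma \ref{select} also applies to $\Pi$. We call $\Phi$ \emph{flat} if it is abelian and is killed by all $\Pi_{abc}$. If $\Phi$ is flat, then every $\Phi t_{ab}$ is abelian, again by Lemma \ref{relations}(2). Put $\eta=t_{12}t_{13}$.

\begin{lemma}\label{eta}
If $\Phi$ is flat and symmetric in $1,2,3$, then $\Phi\eta$ is abelian and antisymmetric in $1,2,3$.
\end{lemma}
\begin{proof}
The operation $\eta$ is a vertex with three inputs placed on its edges. By Remark \ref{vertex}, it acts on $\Phi$ through $S^3U/\langle e_1^3,e_2^3,e_3^3\rangle$. This is the sign representation, spanned by $e_1^2e_2$. If we follow $e_1^2e_2$ by $\beta_{1b}$ with $b>3$, we get three inputs on one edge. If we follow it by $\beta_{12}$, we get a pentagon, on which we may make the three inputs consecutive. In both cases the operation begins with $\Pi$.
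\end{proof}

Below we use the model $[n-k,1^k]=\wedge^kE$, where $E$ is spanned by $f_1,\dots,f_n$ with the relation $\sum f_i=0$. A vector which is antisymmetric in $1,2,3$ and symmetric in $4,\dots,n$ has components only in $\wedge^2E$ and $\wedge^3E$. In $\wedge^2E$ it is a multiple of $f_1\wedge f_2+f_2\wedge f_3+f_3\wedge f_1$, whose symmetrization over $3,\dots,n$ is nonzero. Therefore
\begin{equation}\label{hook}
\text{such a vector has type $[n-3,1,1,1]$ if its symmetrization over $3,\dots,n$ is zero.}
\end{equation}

\begin{lemma}\label{five}
If $S\ne0$ has five legs and is symmetric, then $S\,\Pi_{123}\ne0$.
\end{lemma}
\begin{proof}
Otherwise $S$ is flat, and $T=St_{12}$ is abelian. By \eqref{cas} we have $T(t_{13}+t_{14}+t_{15})=0$. So Lemma \ref{eta} and \eqref{hook} show that $Tt_{13}$ is abelian of type $[2111]$, hence zero by Corollary \ref{dead}(2). Thus $1$ and $2$ are isolated in $T$, and also in $Tt_{34}$. The even permutation $s_{13}s_{24}$ changes the sign of $Tt_{34}=St_{12}t_{34}$. Therefore $3$ and $4$ are isolated too, so $Tt_{34}$ is a sandwich, and it is zero by Theorem \ref{sandwich}. Now $T$ is a sandwich which is symmetric in $3,4,5$, so $T=0$. Then $S$ is a symmetric sandwich, so $S=0$.
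\end{proof}

The period $4$ in Theorem \ref{main} comes from the cycle of Young diagrams
\[
[3111]\xrightarrow{\ t\ }[222]\xrightarrow{\ t\ }[33]\xrightarrow{\ t\ }[411]\xrightarrow{\ t\ }[3111].
\]
Let $\mathcal B$ be the set of flat weight systems of type $[3111]$ which are antisymmetric in $1,2,3$ and symmetric in $4,5,6$. In $[33]$, the vectors antisymmetric in each of $\{1,2\},\{3,4\},\{5,6\}$ form a line, and so do the vectors symmetric in each of $\{1,2,3\},\{4,5,6\}$. Fix $\pi\in\Q[\Sn_6]$ which maps the first line onto the second, and put $\xi=t_{34}t_{56}\pi$.

\begin{lemma}\label{period}
Let $B\in\mathcal B$ be nonzero and put $P=B\xi$. Then $P\,\Pi_{123}$ is symmetric in its five legs. If it is zero, then $P\eta$ is a nonzero element of $\mathcal B$.
\end{lemma}
\begin{proof}
\emph{Step 1: from $[3111]$ to $[222]$.} Put $C=Bt_{34}$, which is abelian. If $C=0$, then the leg $3$ is isolated in $B$, against Theorem \ref{sandwich}(2). So $C\ne0$. Removing a horizontal strip from $[3111]$ leaves $\mu=[211]$ or $[1111]$. Only the first contributes to $C$, because $B$ is symmetric in $5,6$. Thus the possible components of $C$ are
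\[
[321],\quad[3111],\quad[222],\quad[2211],\quad[21111].
\]
The first two vanish by Lemma \ref{select} with $\nu=[311]$, and the last two by Corollary \ref{dead}(2). So $C$ has type $[222]$. This module has no vector symmetric in three letters, hence $C$ is flat.

\emph{Step 2: from $[222]$ to $[33]$.} $C$ is antisymmetric in $1,2$ and in $3,4$, and symmetric in $5,6$. Such vectors form a line in $[222]$, so $C$ generates an irreducible module. Its vectors symmetric in $5,6$ form an irreducible $\Sn_4$-module. So if $P'=Ct_{56}$ were zero, then $C$ would be a sandwich, which is impossible. By Corollary \ref{table}, $P'$ is abelian of type $[33]$. It generates an irreducible module $M$, and $P=P'\pi\ne0$.

The components of $P\,\Pi_{123}$ are $[5]$, $[41]$ and $[32]$. The last two vanish by \eqref{caspi} and Lemma \ref{select}, with $\mu=[3]$ and $\nu=[31]$. This proves the first assertion. From now on assume $P\,\Pi_{123}=0$. The vectors of $M$ symmetric in three given legs form a line, so all vectors of $M$ are flat.

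\emph{Step 3: from $[33]$ to $[411]$.} Let $N$ be the $\Sn_6$-module generated by $Mt_{12}$. It is abelian, and it is nonzero by Theorem \ref{sandwich}. By Pieri's rule and Corollary \ref{table}, it is a quotient of $[411]+[3111]$. We exclude the second summand.

The operation $t_{56}t_{45}$ is a vertex with three inputs placed on its edges. In $U^{\otimes3}$, the sign representation of the group permuting $e_1,e_2,e_3$ occurs only inside $S^3U$. Since $C$ has no part symmetric in $4,5,6$, Remark \ref{vertex} shows that the antisymmetrization of $P't_{45}$ over $4,5,6$ is zero.

Suppose that $N$ maps onto $[3111]=\wedge^3E$. The vectors of $M$ symmetric in $4,5$ form the module $[31]$ of the permutations of $1,2,3,6$, and $t_{45}$ then maps them isomorphically to $f_4\wedge f_5\wedge E$. The vector $P'(1+s_{45})$ is nonzero, because $[33]$ has no vector antisymmetric in $4,5,6$. It is antisymmetric in $1,2$. Hence the image of $P't_{45}$ is a nonzero multiple of $f_4\wedge f_5\wedge(f_1-f_2)$. Its antisymmetrization over $4,5,6$ is a nonzero multiple of
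\[
(f_4-f_6)\wedge(f_5-f_6)\wedge(f_1-f_2)\ne0.
\]
This is a contradiction, so $N\cong[411]=\wedge^2E$.

\emph{Step 4: from $[411]$ to $[3111]$.} The vector $Pt_{12}\in N$ is nonzero, antisymmetric in $1,2$ and symmetric in $4,5,6$, and its symmetrization over $3,4,5,6$ is zero. So after scaling,
\[
Pt_{12}=f_1\wedge f_2+2(f_1-f_2)\wedge f_3 .
\]
Its part symmetric in $1,3$ is the same as that of $3A$, where $A=f_1\wedge f_2$. Hence $P\eta=3At_{13}$. If this were zero, then the leg $1$ would be isolated in $A$, against Theorem \ref{sandwich}(2). By Lemma \ref{eta}, $P\eta$ is abelian and antisymmetric in $1,2,3$. By \eqref{cas} for $A$ at the leg $1$, and by \eqref{hook}, it has type $[3111]$. Finally $P\eta\,\Pi_{456}=\pm P\,\Pi_{456}\eta=0$. The vectors of $[3111]$ symmetric in three given letters form a line, so $P\eta$ is flat.
\end{proof}

Let $w$ be a pentagon with an output at each corner. In $[3111]$, the vectors symmetric in two given letters and antisymmetric in the other four form a line. Fix $\pi_0\in\Q[\Sn_6]$ which maps it onto the line of vectors antisymmetric in $1,2,3$ and symmetric in $4,5,6$, the two given letters being the outputs of $\delta$ below. For $j\ge0$, define
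\[
R_j=\text{the symmetrization of }\ w\,\delta\,\pi_0\,(\xi\eta)^j\,\xi\,\Pi_{123}\ \text{ over its five outputs},
\qquad D_j=R_j\,\Pi_{123}.
\]
The operation $D_j$ is connected, has four outputs and no inputs, and its rank is $4j+10$. So its first Betti number is $4j+7$.

\begin{proposition}\label{caseII}
In the case (II), $FD_j\ne0$ for some $j\ge0$.
\end{proposition}
\begin{proof}
We first show that $G=Fw$ is nonzero. A graph on which $F$ is nonzero has no cycle of length at most $4$, so it has at least $10$ vertices and $\ell\ge6$. Remove a vertex with connected complement and apply Lemma \ref{basic}(1) twice. This gives $T\in\T_5$ with $0\ne FT\in W_{\ell-4}(5)$. Each $Tt_{ab}$ is a pentagon or has a shorter cycle. So if $G=0$, then $FT$ is a sandwich of type $[311]$, which is impossible.

$G$ is antisymmetric. It is abelian, since joining two adjacent outputs of $w$ makes a triangle. So $G$ is a sandwich, and $G\delta$ is nonzero and abelian. Its components are $[3111]$ and $[21111]$, and the second vanishes by Corollary \ref{dead}(2). Any three legs of $G\delta$ include either two legs of $G$ or both outputs of $\delta$. The operation $t$ on such a pair kills $G\delta$, because $G$ is a sandwich and $\delta t_{yz}$ is a triangle. Hence $G\delta$ is flat, and $G\delta\pi_0$ is a nonzero element of $\mathcal B$.

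Now apply Lemma \ref{period} repeatedly. Since $\xi\eta$ lowers the number of loops by $4$, there is a first $j$ with $G\delta\pi_0(\xi\eta)^j\xi\,\Pi_{123}\ne0$. This weight system is symmetric, so $FR_j\ne0$. Then $FD_j\ne0$ by Lemma \ref{five}.
\end{proof}

\subsection{Insertions}

Let $\Ab_\ell$ be the quotient of $\A_\ell$ by the graphs with a triangle. We now regard $\tau$ and $D_j$ as Jacobi diagrams with an orientation of $H_1$. By the sign rule, $\tau$ becomes antisymmetric in its legs. When we replace a subtree of a graph $\Gamma$ by a connected diagram $D$, the first homology of the result is an extension of $H_1(\Gamma)$ by $H_1(D)$, and we orient it with $H_1(D)$ first.

The next lemma is Vogel's argument \cite{Vog}, with a sign added.

\begin{lemma}\label{tau}
Replacing a vertex by $\tau$ defines a linear map $\tau\colon\A_\ell\to\A_{\ell+3}$ which does not depend on the vertex. It satisfies $\tau^2=0$.
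\end{lemma}
\begin{proof}
The expression $\tau(a,b,[c,e])$ is antisymmetric in $a,b$ and in $c,e$. By the invariance identity, its cyclic sum over $a,b,c$ is zero. As for a curvature tensor, it is therefore symmetric under the exchange of the two pairs. This says that $\tau$ can be moved along an edge, and the cyclic identity says that the IHX relation is respected. Exchanging two copies of $\tau$ at different vertices changes the orientation by $(-1)^{3\cdot3}$, so $\tau^2=0$.
\end{proof}

\begin{lemma}\label{phi}
For $j\ge0$ and $\ell\ge3$ there are linear maps $\varphi_j\colon\A_\ell\to\Ab_{\ell+4j+7}$ with the following properties.
\begin{itemize}
\item[(1)] For every cap $D$ with four legs, $D_j\cup D$ is in the image of $\varphi_j$.
\item[(2)] For $\ell\ge4$, the map $\varphi_j$ factors through $\Ab_\ell$.
\item[(3)] $\varphi_i\varphi_j=-\varphi_j\varphi_i$.
\end{itemize}
\end{lemma}
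\begin{proof}
We work with connected operations without inputs, modulo those with a triangle. The relations \eqref{cas}, \eqref{inv} and \eqref{caspi} hold for them, so Section \ref{sec:rep} applies. Since $R_j$ is symmetric, the components of $D_j$ are $[4]$, $[31]$ and $[22]$. The first two vanish by Lemma \ref{select} with $\nu=[3]$. Hence there is an equivariant map $\varphi_j$ from $\T_4\cong[22]$ onto the module generated by $D_j$.

We claim that the module generated by $\varphi_j(\T_4)\delta$ has type $[311]$. It is a quotient of \eqref{induced}, and the components $[32]$ and $[221]$ vanish by Lemma \ref{select} with $\nu=[22]$. To treat $[41]$, put $T=R_jt_{12}$. It generates a quotient of $[311]$ by Corollary \ref{table}. We have $T\beta_{13}=\pm D_j$, so our module is generated by $T\beta_{13}\delta=\pm T(1-s_{13})t_{13}$. Thus it is enough to see that $t$ induces the zero map from the module generated by $T$ to $[41]$. It vanishes on vectors symmetric in its two inputs, since there is no $\mu$ with $[311]/\mu$ horizontal and $[41]/\mu$ vertical. On vectors antisymmetric in its two inputs it equals $\pm\frac12\beta\delta$, and it passes through $\mu=[3]$ or $\mu=[21]$. The part $\mu=[3]$ is zero, because $T\beta_{12}$ has a triangle. So the other part is zero by Lemma \ref{select} with $\nu=[31]$. The claim is proved.

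The module \eqref{induced} is multiplicity free, and $\T_5$ is its quotient $[311]$. By the claim, $T'\delta\mapsto\varphi_j(T')\delta$ for $T'\in\T_4$ extends to a well-defined equivariant map on $\T_5$. In other words, applying $\varphi_j$ at either of the two inner edges of a tree with five legs gives the same result modulo triangles.

Now let $\Gamma$ be a graph with at least four vertices. A neighbourhood of an edge which is not a self-loop is a tree with four legs, and we replace it by its image under $\varphi_j$. Any two such edges are connected by a sequence of such edges in which consecutive ones share exactly one vertex. So the result does not depend on the edge. It respects the IHX relation, as we see by choosing the middle edge of the relation. This defines $\varphi_j$ on $\A_\ell$, and (1) holds by construction. A graph without self-loops which has a triangle and at least six vertices has an edge disjoint from the triangle, and this gives (2). For (3), use two disjoint edges and note that the first Betti numbers $4i+7$ and $4j+7$ are odd.
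\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell\ge4$. By Proposition \ref{caseII} and Lemma \ref{phi}(1), the space $\Ab_\ell$ is the sum of the images of the $\varphi_j$. By induction on $\ell$ and Lemma \ref{phi}(2) and (3), it is spanned by the elements
\[
\varphi_{j_1}\cdots\varphi_{j_r}(K_4)\qquad(r\ge1,\ \ j_1>\dots>j_r\ge0)
\]
with $\ell$ loops. For each nonempty set $J=\{j_1,\dots,j_r\}$, choose a lift $\Gamma_J$ of this element to $\bigoplus_\ell\A_\ell$, and put $\Gamma_\emptyset=K_4$.

By Proposition \ref{caseI}, the kernel of $\A_\ell\to\Ab_\ell$ is contained in $\tau(\A_{\ell-3})$ for $\ell\ge4$. Hence $\bigoplus_\ell\A_\ell$ is spanned by the $\Gamma_J$ and the image of $\tau$. Since $\tau^2=0$, it is spanned by the elements $\Gamma_J$ and $\tau(\Gamma_J)$. Their loop orders are $3+\sum_{j\in J}(4j+7)$ and $6+\sum_{j\in J}(4j+7)$, and the theorem follows.
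\end{proof}

\section{Lower loop cases and growth}\label{sec:low}

For $\ell\le30$, the nonzero bounds given by Theorem \ref{main} are as follows.
\begin{center}
\begin{tabular}{c|ccccccccccccccc}
$\ell$ & 3 & 6 & 10 & 13 & 14 & 17 & 18 & 21 & 22 & 24 & 25 & 26 & 28 & 29 & 30\\ \hline
bound & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 2 & 1 & 1 & 2 & 1 & 1 & 3 & 1
\end{tabular}
\end{center}
This recovers all the computed upper bounds of \cite{BNM,BW,Wil25} for $\A_\ell$, which end at $\ell=14$.

\begin{corollary}\label{growth}
\begin{itemize}
\item[(1)] $\A_\ell=0$ for $\ell=4,5,7,8,9,11,12,15,16,19,20,23,27,31,35$.
\item[(2)] $\dim\A_\ell\le2\exp\bigl(\pi\sqrt{\ell/12}\bigr)$ for all $\ell$.
\end{itemize}
\end{corollary}
\begin{proof}
A sum of $r$ distinct positive integers congruent to $3$ modulo $4$ is at least $2r^2+r$ and is congruent to $3r$ modulo $4$. This gives (1). For $s>0$ we have
\[
\sum_{j\ge0}\log(1+e^{-s(4j+3)})\le\log2+\frac14\int_0^\infty\log(1+e^{-sx})\,dx=\log2+\frac{\pi^2}{48s}.
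\]
Hence $\dim\A_\ell\le2\exp(s\ell+\pi^2/(48s))$, and we take $s=\pi/\sqrt{48\ell}$.
\end{proof}

Let $\mathcal M_g$ be the moduli space of curves of genus $g$, and let $\Delta_g$ be the moduli space of tropical curves of genus $g$ and volume one, which has dimension $3g-4$. Chan, Galatius and Payne \cite{CGP} identified the reduced homology of $\Delta_g$ with the even graph homology and with the top weight cohomology of $\mathcal M_g$. In the top degree this reads
\[
\A_g^*\cong\widetilde H_{3g-4}(\Delta_g;\Q)\cong\mathrm{Gr}^W_{6g-6}H^{3g-3}(\mathcal M_g;\Q).
\]

\begin{corollary}
Let $g\ge3$. The top homology of $\Delta_g$, and the top weight part of $H^{3g-3}(\mathcal M_g;\Q)$, have dimension at most the number of partitions of $g-3$ into distinct parts congruent to $3$ modulo $4$. In particular they grow subexponentially, and they vanish for the values of $g$ in Corollary \ref{growth}(1).
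\end{corollary}

\end{document}
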